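\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Convex obstacles in a shear flow]{Tumbling and alignment of convex self-equilibrated obstacles in a shear flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

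\begin{abstract}
A rigid obstacle moves freely in an unbounded Stokes fluid under unit shear. We determine whether convexity forces it to tumble. In two dimensions it does: the angular velocity of every convex body lies strictly between $-1$ and $0$, and among convex sets the two extreme values are reached by needles only. In three dimensions it does not: there is an open set of convex bodies, containing polyhedra and smooth bodies of positive curvature, that have an exponentially stable orientation in which they stop rotating and cross the streamlines at constant speed. We also show that a planar obstacle made of two smooth convex pieces can stop rotating.

\medskip
\noindent{\it Mathematics subject classification 2020}: 76D07, 49Q10, 74F10, 31A30, 52A40.

\noindent{\it Keywords}: Stokes, mobility, self-equilibration, Bretherton constant, convexity.
\end{abstract}

\maketitle

\section{Introduction}

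This paper asks whether a convex obstacle carried by a viscous shear flow can stop rotating. Let $E\subset\R^N$, $N=2,3$, be a rigid obstacle in an incompressible fluid of unit viscosity, and let the velocity at infinity be $Ax$, with $A$ trace free. In the absence of inertia and of external loads, the rigid velocity $\Omega x+b$ of the obstacle is found by solving the {\it mobility problem}
\begin{equation}\label{eq.mob}
\begin{cases}
-\Delta u+\nabla \mathfrak p=0,\quad \dive u=0&\text{outside }E,\\
u=\Omega x+b&\text{on }\partial E,\\
u-Ax\to0&\text{as }|x|\to\infty,
\end{cases}
\end{equation}
where the stress $\sigma=2e(u)-\mathfrak p\,{\rm id}$ obeys the self-equilibration conditions
\begin{equation}\label{eq.self}
\int_{\partial E}\sigma\nu\,d\mathcal H^{N-1}=0,\qquad
\int_{\partial E}x\wedge\sigma\nu\,d\mathcal H^{N-1}=0 .
\end{equation}
A shear flow is $A=a\otimes n$, where the flow direction $a$ and the gradient direction $n$ are orthonormal.

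Jeffery \cite{Je} found that a spheroid in a shear flow rotates forever. Bretherton \cite{Br} showed that every body of revolution obeys the same law, with a single shape constant $B$. He also exhibited extreme shapes with $|B|>1$, which tend to a fixed orientation; see the review \cite{Is}. By asymptotic and numerical methods, further non-tumbling shapes were found among rings with a blunt inner edge \cite{SKS,BSK} and among bent slender rods \cite{RS}. None of these shapes is convex and, to our knowledge, it was not known whether a convex body can behave in this way.

The two-dimensional problem was taken up by Francfort, Giacomini and Weady \cite{FGW}. They prove that, in a bounded container, there exist connected obstacles that optimize the angular velocity $\omega$. Their stated goal is a shape with $\omega=0$, and their only example is a needle parallel to the flow. For the shear $(x_2,0)$ they conjecture that $\omega\le0$ and that a vertical needle maximizes $|\omega|$. They also note that, in an unbounded fluid, it is undecided whether a smooth head-tail symmetric obstacle can have $|\omega|\ge1$.

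\medskip

We settle the question of tumbling for convex obstacles in an unbounded fluid. The answer depends on the dimension.

Section \ref{sec.var} gives a variational form of \eqref{eq.mob}, \eqref{eq.self}. In Section \ref{sec.2d} we prove that every planar convex body tumbles, with a period at most $8\pi^2(\diam E)^2/|E|$, and that the only convex sets with $\omega=0$ or $\omega=-1$ are needles (Theorem \ref{thm.2d}). No symmetry or smoothness is assumed. This is the free-space form of the conjecture of \cite{FGW} for convex sets. The main difficulty is that the Stokes system has no maximum principle. We replace it by showing that the wall vorticity of a rotating convex obstacle is the invariant density of an explicit Markov kernel.

In Section \ref{sec.3d} we prove that the corresponding statement is false in three dimensions. There is an open set of convex bodies that have an exponentially stable orientation, in which they migrate steadily across the streamlines (Theorem \ref{thm.3d}). The proof uses an expansion of the torque on a thin obstacle of general planform, obtained in Section \ref{sec.thin}; thin axisymmetric disks were treated by matched asymptotics in \cite{SKSS}. The idea that a blunt edge can oppose the vorticity is due to Singh, Koch and Stroock \cite{SKS}, who use the inner edge of a ring. A convex plate has no inner edge, but we find that two short arcs on the rim of an egg-shaped plate act like one.

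Section \ref{sec.ex} shows that, in the plane, a smooth head-tail symmetric obstacle with two convex components can have $\omega=0$ in one orientation and $|\omega|>1$ in another (Theorem \ref{thm.two}).

Three limitations should be noted. We do not decide the planar question for connected non-convex obstacles. We do not treat the effect of a container. Finally, the stability in Theorem \ref{thm.3d} is local, and we do not claim that every initial orientation is attracted.

\medskip

We write $|E|$ for Lebesgue measure, $e(u)$ for the symmetrized gradient and $e_1,\dots,e_N$ for the canonical basis. Our conventions are $(a\otimes n)x=(n\cdot x)a$ and $(\nabla u)_{ik}=\partial_ku_i$, and a dot also denotes the Frobenius product. A {\it convex body} is a compact convex set with non-empty interior. Throughout, $\chi\in C^\infty_c(-2,2)$ is a fixed cut-off equal to $1$ on $[-1,1]$.

\section{A variational setting -- The unbounded fluid}\label{sec.var}

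By an {\it obstacle} we mean a compact set that contains an $(N-1)$-dimensional disk. As in \cite{FGW}, we impose the boundary condition through a closure, so that flat obstacles are allowed. Set
$$
\V:=\{w\in H^1_{loc}(\R^N;\R^N):\ \nabla w\in L^2,\ \dive w=0\},\qquad
(w,w'):=\int_{\R^N}\nabla w\cdot\nabla w'\,dx .
$$
Modulo constants, this is a Hilbert space. By Plancherel's theorem,
\begin{equation}\label{eq.planch}
(w,w')=2\int_{\R^N} e(w)\cdot e(w')\,dx=\int_{\R^N}\nabla w\cdot\big(\nabla w'-(\nabla w')^T\big)\,dx .
\end{equation}
For $A$ trace free, let $\V_E(A)$ be the closure of the set of those $w\in\V$ for which $w-Ax$ equals one constant vector on a neighborhood of $E$. It is a closed affine space parallel to $\V_E(0)$. Its element of least norm $w_E(A)$ is linear in $A$, and
\begin{equation}\label{eq.Q}
Q_E(A,A'):=(w_E(A),w_E(A'))=(w_E(A),w')\qquad\text{for all }w'\in\V_E(A').
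\end{equation}
The form $Q_E$ is positive definite on skew-symmetric matrices. Indeed, if $w_E(R)$ is constant, its trace on a disk in $E$ shows that $R$ vanishes on a hyperplane, so $R=0$. There is thus a unique skew-symmetric matrix $\Omega_E(A)$ such that
$$
Q_E(A-\Omega_E(A),R)=0\qquad\text{for all skew-symmetric }R .
$$
By \eqref{eq.planch}, the field $u:=Ax-w_E(A-\Omega_E(A))$ satisfies $\int e(u)\cdot e(w')\,dx=0$ for every compactly supported $w'\in\V$ that is rigid near $E$. This is the weak form of \eqref{eq.mob}, \eqref{eq.self}, with $\Omega=\Omega_E(A)$. The matrix $\Omega_E(A)$ is unchanged when $E$ is translated or dilated.

When $N=3$ we fix the additive constant by requiring $w_E(A)\in L^6$. We then define $\beta_E(A)\in\R^3$ by $w_E(A)=Ax-\beta_E(A)$ on the disks contained in $E$. The vector $b$ in \eqref{eq.mob} is
$$
b_E(A):=\beta_E(A-\Omega_E(A)).
$$

\begin{lemma}[\bf Continuity]\label{lem.cont}
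Let the obstacles $E_k$ converge to the obstacle $E$ in the Hausdorff distance. Assume that $E\subset E_k$ for all $k$, or that $E$ and all $E_k$ are convex bodies. Then $Q_{E_k}\to Q_E$ and $\Omega_{E_k}\to\Omega_E$. If $N=3$, then also $\beta_{E_k}\to\beta_E$.
\end{lemma}

\begin{proof}
By continuity of traces, it suffices to show that $w_{E_k}(A)\to w_E(A)$ in $\V$. If $F\subset F'$, then $\V_{F'}(A)\subset\V_F(A)$, and \eqref{eq.Q} gives
\begin{equation}\label{eq.pyth}
\|w_{F'}(A)-w_F(A)\|^2=Q_{F'}(A,A)-Q_F(A,A).
\end{equation}
In the first case, a field equal to $Ax$ near $E$ belongs to $\V_{E_k}(A)$ for large $k$. Hence $\limsup_kQ_{E_k}(A,A)\le Q_E(A,A)$, and \eqref{eq.pyth} applies. In the second case, put the origin in the interior of $E$ and fix $t>1$. For large $k$ we have $t^{-1}E\subset E_k\subset tE$. Since $Q_{tE}=t^NQ_E$, \eqref{eq.pyth} shows that the squared distances from $w_{E_k}(A)$ and from $w_E(A)$ to $w_{tE}(A)$ are at most $(t^N-t^{-N})Q_E(A,A)$. Let $t\to1$.
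\end{proof}

We will use Bogovskii's theorem \cite[Lemma III.3.1 and Theorem III.3.1]{Ga}. On a bounded Lipschitz domain $G$, every $g\in L^2(G)$ with zero mean is the divergence of some $y\in H^1_0(G;\R^N)$ with $\|\nabla y\|_{L^2}\le C\|g\|_{L^2}$, and $y$ has compact support if $g$ does. If $G$ is star-shaped with respect to a ball, $C$ is bounded in terms of the ratio of $\diam G$ to the radius of that ball.

\begin{remark}\label{rem.ae}
Let $E$ be a finite union of disjoint convex bodies. Then every $w\in\V$ with $w=Ax$ a.e.\ on $E$ belongs to $\V_E(A)$. To see this, reduce to $A=0$ by subtraction and set $\chi_k:=1-\chi(k\dist(\cdot,E))$. Hardy's inequality gives $\nabla(\chi_kw)\to\nabla w$ in $L^2$. The function $\dive(\chi_kw)$ has zero mean, has compact support in the fluid and tends to $0$ in $L^2$. Bogovskii's theorem, applied in a large ball with $E$ removed, corrects it.
\hfill\P\end{remark}

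\section{Convex obstacles in two dimensions}\label{sec.2d}

Identify $\R^2$ with $\C$ and let $J$ be the rotation by $\pi/2$. The shear in the direction $a=e^{i\alpha}$ is $A_\alpha:=a\otimes Ja$, so that $A_0x=(x_2,0)$. We have $\Omega_E(A_\alpha)=\omega_E(\alpha)J$, with $\omega_E(\alpha)=Q_E(A_\alpha,J)/Q_E(J,J)$. The skew-symmetric part of $A_\alpha$ is $-J/2$, and its symmetric part is linear in $(\cos2\alpha,\sin2\alpha)$. Therefore
\begin{equation}\label{eq.B}
\omega_E(\alpha)=-\tfrac12\big(1-\re(B_Ee^{-2i\alpha})\big)
\end{equation}
for a unique $B_E\in\C$, the Bretherton constant of $E$. In the fixed flow $A_0$, the angle $\vartheta$ through which the obstacle has turned satisfies $\dot\vartheta=\omega_E(-\vartheta)$. If $|B_E|<1$, the obstacle tumbles with period $4\pi/\sqrt{1-|B_E|^2}$. If $|B_E|\ge1$, it tends to a fixed orientation.

\begin{theorem}[\bf Planar convex bodies tumble]\label{thm.2d}
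Let $E\subset\R^2$ be a compact convex set with more than one point. Then
\begin{equation}\label{eq.main}
|B_E|^2\le1-\left(\frac{|E|}{2\pi(\diam E)^2}\right)^2 .
\end{equation}
In particular $-1\le\omega_E(\alpha)\le0$. The value $0$ is attained if and only if $E$ is a segment parallel to the flow, and the value $-1$ if and only if $E$ is a segment perpendicular to the flow.
\end{theorem}

In Subsection \ref{sub.wall} we express $B_E$ through the wall vorticity of a rotating obstacle and find the sign of that vorticity. The theorem follows in Subsection \ref{sub.proof}.

\subsection{The wall vorticity of a rotating obstacle}\label{sub.wall}
Let $E$ be the closed region bounded by a $C^\infty$ Jordan curve. After a translation and a dilation, the conformal map from $\{|\zeta|>1\}$ onto $\C\setminus E$ has the form
$$
f(\zeta)=\zeta+g(\zeta),\qquad g(\infty)=0 .
$$
It extends smoothly and injectively to the unit circle $\T$, with $f'\neq0$ \cite[Section 3.3]{Po}. Let $m$ be normalized arc length on $\T$. For $\eta\in\T$ and $|\zeta|\ge1$ set
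\begin{equation}\label{eq.k}
k(\zeta,\eta):=\frac{f(\zeta)-f(\eta)}{\zeta-\eta}=1-\frac{g(\eta)}{\zeta}+O(|\zeta|^{-2}).
\end{equation}

Write $w_E(J)=J\nabla W$, with additive constants chosen so that $W=|z|^2/2$ on $E$. Then $\Phi:=|z|^2-2W$ is biharmonic outside $E$ and vanishes with its gradient on $\partial E$. By elliptic regularity it is smooth up to $\partial E$. Up to a factor, it is the stream function of the flow around the rotating obstacle, seen from the obstacle.

We represent $\Phi$ by the classical complex potentials \cite{Mu}. The function $\Delta W$ is harmonic and square integrable outside $E$, hence $O(|z|^{-2})$. It follows that $\frac14\Delta\Phi=\re\phi'$ for a function $\phi$ holomorphic outside $E$, with
$$
\phi(z)=z-2\gamma/z+O(|z|^{-2}),\qquad\gamma\in\C .
$$
The function $\Phi-\re(\bar z\phi)$ is harmonic, and its Hessian is square integrable near infinity. It therefore equals an affine function plus $-2T\log|z|+O(|z|^{-1})$, for some $T\in\R$. Thus
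\begin{equation}\label{eq.W}
W=T\log|z|+\re(\gamma\bar z/z)+\text{affine}+O(|z|^{-1}),
\end{equation}
and $\psi:=2\partial_z(\Phi-\re(\bar z\phi))=\psi(\infty)-2T/z+O(|z|^{-2})$ is holomorphic. The condition $2\partial_{\bar z}\Phi=0$ on the boundary reads
\begin{equation}\label{eq.bc}
\phi+z\overline{\phi'}+\overline\psi=0\qquad\text{on }\partial E .
\end{equation}
The {\it wall vorticity} is the function $\mu:=\frac14\Delta\Phi\circ f=\re\phi'\circ f$ on $\T$.

\begin{lemma}\label{lem.id}
We have $\int_\T\mu\,dm=1$, $T>0$ and $B_E=2\gamma/T$. Moreover
\begin{equation}\label{eq.gT}
\gamma=\int_\T\eta\,g(\eta)\,\mu(\eta)\,dm(\eta),\qquad
T=\int_\T\int_\T|k(\zeta,\eta)|^2\mu(\eta)\,dm(\zeta)\,dm(\eta),
\end{equation}
and, for every $\zeta\in\T$,
\begin{equation}\label{eq.int}
\mu(\zeta)\,\zeta f'(\zeta)={\rm p.v.}\int_\T\frac{2(f(\zeta)-f(\eta))}{|\zeta-\eta|^2}\,\mu(\eta)\,dm(\eta).
\end{equation}
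\end{lemma}

\begin{proof}
The proof has three steps.

\step{Step 1: The far field.}
A trace free matrix can be written $Ax=J\nabla q$, where $q=\frac12(c|z|^2+\re(sz^2))$, $c\in\R$, $s\in\C$. Set $q_r:=\chi(|z|/r)q$. For large $r$, \eqref{eq.Q} gives $Q_E(J,A)=\int W\Delta^2q_r\,dx$. Now $\Delta^2q_r=r^{-2}(\Delta^2q_1)(\cdot/r)$ is supported in $\{r\le|z|\le2r\}$ and annihilates affine functions. Letting $r\to\infty$ and using \eqref{eq.W}, we get
$$
Q_E(J,A)=\int_{\R^2}\big(T\log|z|+\re(\gamma\bar z/z)\big)\Delta^2q_1\,dx .
$$
The fundamental solution $G=\frac1{8\pi}|z|^2\log|z|$ of $\Delta^2$ satisfies $8\pi G_{z\bar z}=\log|z|+1$ and $16\pi G_{zz}=\bar z/z$. Hence
$$
Q_E(J,A)=8\pi Tq_{z\bar z}(0)+16\pi\re(\gamma q_{zz}(0))=4\pi Tc+8\pi\re(\gamma s).
$$
For $A=J$ we have $(c,s)=(1,0)$, so $T>0$. For $A=A_\alpha$ we have $(c,s)=(-\frac12,\frac12e^{-2i\alpha})$. Comparison with \eqref{eq.B} gives $B_E=2\gamma/T$.

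\step{Step 2: Moments of $\mu$.}
Put $\Theta:=\phi'\circ f=1+2\gamma\zeta^{-2}+\cdots$ and $F:=f\Theta-\phi\circ f=4\gamma\zeta^{-1}+\cdots$. Then $F'=f\Theta'$. On $\T$, the definition of $\mu$ and \eqref{eq.bc} give
\begin{equation}\label{eq.split}
2\mu=\Theta+\overline\Theta,\qquad 2\mu f=F-\overline{\psi\circ f}.
\end{equation}
Reading off Fourier coefficients, we obtain
\begin{equation}\label{eq.mom}
\int_\T\mu\,dm=1,\quad\int_\T\mu\zeta^2\,dm=\gamma,\quad
\int_\T\mu f\zeta\,dm=2\gamma,\quad\int_\T\mu f\bar\zeta\,dm=T .
\end{equation}
The third identity minus the second is the formula for $\gamma$ in \eqref{eq.gT}.

\step{Step 3: The integral equation.}
Let $\Lambda$ and $\partial$ be the operators on $\T$ that multiply $\zeta^l$ by $|l|$ and by $l$, respectively. The operator $\partial$ is a derivation, and
\begin{equation}\label{eq.Lambda}
\Lambda v(\zeta)={\rm p.v.}\int_\T\frac{2(v(\zeta)-v(\eta))}{|\zeta-\eta|^2}\,dm(\eta).
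\end{equation}
The operator $\Lambda-\partial$ vanishes on non-negative frequencies and equals $-2\partial$ on non-positive ones. So \eqref{eq.split} yields
$$
(\Lambda-\partial)(\mu f)=-\partial F=-f\,\partial\Theta=f\,(\Lambda-\partial)\mu,
$$
that is, $\Lambda(\mu f)-f\Lambda\mu=\mu\,\partial f$. By \eqref{eq.Lambda}, this is \eqref{eq.int}. Multiply the same identity by $\bar f$, integrate, use the symmetry of $\Lambda$, and add $\int\mu\bar f\Lambda f\,dm$ to both sides. Since $(\Lambda+\partial)f=2\zeta$, we find
$$
\int_\T\mu\,\big(f\Lambda\bar f+\bar f\Lambda f-\Lambda|f|^2\big)\,dm=2\int_\T\mu\bar f\zeta\,dm=2T,
$$
where the last equality comes from \eqref{eq.mom}. By \eqref{eq.Lambda}, the expression in parentheses, evaluated at $\eta$, is $2\int_\T|k(\zeta,\eta)|^2dm(\zeta)$. This proves the formula for $T$.
\end{proof}

\begin{proposition}[\bf Positivity]\label{prop.pos}
If $E$ is smooth and strictly convex, then $\mu>0$.
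\end{proposition}

\begin{proof}
Divide \eqref{eq.int} by $\zeta f'(\zeta)$ and take real parts:
\begin{equation}\label{eq.markov}
\mu(\zeta)=\int_\T P(\zeta,\eta)\mu(\eta)\,dm(\eta),\qquad
P(\zeta,\eta):=\frac{2}{|\zeta-\eta|^2}\re\frac{f(\zeta)-f(\eta)}{\zeta f'(\zeta)} .
\end{equation}
The vector $\zeta f'(\zeta)$ is an outer normal to $E$ at $f(\zeta)$. By strict convexity, $P(\zeta,\eta)>0$ for $\zeta\ne\eta$. Next, the identities $|\zeta-\eta|^2=-(\zeta-\eta)^2/(\zeta\eta)$ and $2\re\frac\eta{\eta-\zeta}=1$ give
$$
P(\zeta,\eta)=1+2\re\left[\frac{\eta}{\eta-\zeta}\left(\frac{k(\zeta,\eta)}{f'(\zeta)}-1\right)\right].
$$
Because $k(\eta,\eta)=f'(\eta)$, the bracket is bounded. As a function of $\zeta$ it is holomorphic in $\{|\zeta|>1\}$, continuous up to $\T$ and zero at infinity. Therefore
$$
\int_\T P(\zeta,\eta)\,dm(\zeta)=1\qquad\text{for every }\eta\in\T .
$$
By \eqref{eq.markov}, $|\mu(\zeta)|\le\int_\T P(\zeta,\eta)|\mu(\eta)|\,dm(\eta)$. The two sides have the same integral in $\zeta$, so equality holds a.e. As $P>0$ off the diagonal, $\mu$ cannot change sign. Its mean is $1$, so $\mu\ge0$, and then $\mu>0$ by \eqref{eq.markov}.
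\end{proof}

\subsection{Bounds on the angular velocity}\label{sub.proof}

\begin{proof}[Proof of Theorem \ref{thm.2d}]
In Steps 1 and 2, $E$ is smooth, strictly convex and normalized as in Subsection \ref{sub.wall}. Set $\rho:=\max_\T|g|$.

\step{Step 1: A bound on $\rho$.}
We use a representation from the theory of Faber polynomials of convex sets \cite{KP}. Fix $\eta\in\T$. The function $k=k(\cdot,\eta)$ has no zero in $\{|\zeta|\ge1\}$ and equals $1$ at infinity. For $\zeta=e^{i\theta}\neq\eta$ let
$$
\kappa(\zeta):=1+2\re\frac{\zeta k'(\zeta)}{k(\zeta)}=2\frac{d}{d\theta}\arg\big(f(e^{i\theta})-f(\eta)\big).
$$
The first expression shows that $\int_\T\kappa\,dm=1$. The second shows, by convexity, that $\kappa\ge0$. Comparing Fourier coefficients and recalling \eqref{eq.k}, we find
$$
\log k(\zeta)=\int_\T\log(1-\xi/\zeta)\,\kappa(\xi)\,dm(\xi),\qquad
g(\eta)=\int_\T\xi\,\kappa(\xi)\,dm(\xi).
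$$
Jensen's inequality gives $|k(\zeta)|^2\le\int_\T|\zeta-\xi|^2\kappa(\xi)\,dm(\xi)$ on $\T$. In polar coordinates centered at $f(\eta)$, and since $|\zeta-\eta|\le2$,
\begin{align*}
|E|&=\frac\pi2\int_\T|\zeta-\eta|^2|k(\zeta)|^2\kappa(\zeta)\,dm(\zeta)\\
&\le2\pi\int_\T\int_\T|\zeta-\xi|^2\kappa(\xi)\kappa(\zeta)\,dm(\xi)\,dm(\zeta)=4\pi\big(1-|g(\eta)|^2\big).
\end{align*}
Thus $1-\rho^2\ge|E|/(4\pi)$.

\step{Step 2: Smooth obstacles.}
By \eqref{eq.k} and Parseval's identity, $\int_\T|k(\zeta,\eta)|^2dm(\zeta)\ge1+|g(\eta)|^2$. The function $2t/(1+t^2)$ is increasing on $[0,1]$. Lemma \ref{lem.id} and Proposition \ref{prop.pos} therefore give
\begin{equation}\label{eq.rho}
|B_E|\le\frac{\int_\T2|g|\,\mu\,dm}{\int_\T(1+|g|^2)\,\mu\,dm}\le\frac{2\rho}{1+\rho^2}.
\end{equation}
By Step 1,
$$
\sqrt{1-|B_E|^2}\ge\frac{1-\rho^2}{1+\rho^2}\ge\frac{|E|}{8\pi}.
$$
The maximum principle for $(f(\zeta)-f(-\zeta))/\zeta$, which tends to $2$ at infinity, shows that $\diam E\ge2$. This proves \eqref{eq.main}, which is invariant under translations and dilations.

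\step{Step 3: Conclusion.}
A compact convex set is a Hausdorff limit of smooth strictly convex bodies containing it \cite{Sc}. By Lemma \ref{lem.cont}, \eqref{eq.main} holds in general. In view of \eqref{eq.B}, the values $0$ and $-1$ can only occur if $|E|=0$, that is, if $E$ is a segment.

Let $E=[-1,1]\times\{0\}$. The field $-J\nabla\big(\frac12x_2^2\,\chi(x_1/2)\chi(x_2/\eps)\big)$ equals $A_0x$ near $E$, and its squared norm is $O(\eps)$. Hence $w_E(A_0)=0$ and $\omega_E(0)=0$. Since $|B_E|\le1$, this forces $B_E=1$, so that $\omega_E(\alpha)=-\sin^2\alpha$. The equality cases follow.
\end{proof}

\begin{remark}\label{rem.sign}
Lemma \ref{lem.id} does not use convexity. The first inequality in \eqref{eq.rho} thus gives $|B_E|\le1$ for every smooth Jordan region with $\mu\ge0$. If such a region has $|B_E|>1$, its wall vorticity must change sign.
\hfill\P\end{remark}

\section{Thin obstacles}\label{sec.thin}

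In this section $N=2$ or $3$, $x=(x',x_N)$, and $\R^{N-1}$ is identified with $\{x_N=0\}$. Let $\Gamma$ be a finite union of disjoint convex bodies of $\R^{N-1}$, and set $d(x'):=\dist(x',\R^{N-1}\setminus\Gamma)$. A {\it profile} is a Lipschitz function $h$ on $\R^{N-1}$ that vanishes outside $\Gamma$, is positive in its interior and is concave on each component. If $L$ is its Lipschitz constant, then $h\le Ld$. We consider the obstacles
$$
E_\eps:=\{x:\ x'\in\Gamma,\ |x_N|\le\eps h(x')\},
$$
whose components are convex bodies.

A {\it plate potential with slope} $\xi\in\R^{N-1}$ is a continuous function $\ph\in H^1_{loc}(\R^N)$ that is even in $x_N$, harmonic outside $\Gamma$, and satisfies
\begin{equation}\label{eq.plate}
|\ph|\le C\dist(\cdot,\Gamma)^{1/2}\ \text{ near }\Gamma,\qquad
\nabla\ph=\xi+O(|x|^{-2})\ \text{ at infinity}.
\end{equation}
It is {\it neutral} if $\nabla\ph=\xi+O(|x|^{-N})$. Its {\it density} is the function $p(x'):=\partial_N\ph(x',0^+)$ on the interior of $\Gamma$.

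\begin{proposition}[\bf Torque on a thin obstacle]\label{prop.thin}
Let $\ph$ be a plate potential with slope $\xi$. Then $|p|\le Cd^{-1/2}$ and $|\nabla p|\le Cd^{-3/2}$. For $j<N$ set
$$
S:=e_j\otimes e_N,\qquad R:=\xi\otimes e_N-e_N\otimes\xi,\qquad U:=\xi\cdot x-\ph,\qquad w:=w_{E_\eps}(S).
$$
Then, as $\eps\to0$,
\begin{equation}\label{eq.thin}
Q_{E_\eps}(S,R)+2\int_{\R^N}\nabla w_N\cdot\nabla U\,dx=-2\eps^2\int_\Gamma p\,\partial_j(h^2)\,dx'+O(\eps^{5/2}).
\end{equation}
If $\ph$ is neutral, the integral on the left-hand side vanishes.
\end{proposition}

\begin{proof}
Constants may depend on $\Gamma$, $h$ and $\ph$, but not on $\eps$. We use the classical Papkovich--Neuber fields
$$
u:=x_N\nabla\ph-\ph\,e_N,\qquad v:=Rx-u=x_N\nabla U-Ue_N,
$$
which are divergence free outside $\Gamma$.

\step{Step 1: Estimates near the plate.}
Let $x'$ be interior to $\Gamma$. The restriction of $\ph$ to the upper half of the ball of center $x'$ and radius $d=d(x')$ extends by odd reflection to a harmonic function bounded by $Cd^{1/2}$. Hence $|\nabla^l\ph(x',t)|\le Cd^{1/2-l}$ for $0<t\le d/2$ and $l\le3$. This gives the bounds on $p$. The tangential gradient $\nabla'\ph$ vanishes at $t=0$, so
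\begin{equation}\label{eq.taylor}
\nabla'\ph(x',t)=t\,\nabla p(x')+O(t^2d^{-5/2}).
\end{equation}
Since $\nabla u=x_N\nabla^2\ph+\nabla'\ph\otimes e_N-e_N\otimes\nabla'\ph$ and $u=0$ on the plate, we obtain
\begin{equation}\label{eq.u}
|\nabla u|\le C|x_N|\,d^{-3/2},\qquad|u|\le Cx_N^2\,d^{-3/2}\qquad\text{for }|x_N|\le d/2 .
\end{equation}

\step{Step 2: Solenoidal extensions.}
Fix $K>2$ with $\Gamma\subset\{|x'|<K\}$. Let $y\in H^1(\R^N;\R^N)$ be supported in $\{|x'|\le K,\ |x_N|\le K\}$, vanish on $\{x_N=0\}$ and be divergence free in $E_\eps$. We claim that, for small $\eps$, there is $\tilde y\in\V$ with
\begin{equation}\label{eq.ext}
\tilde y=y\ \text{ on }E_\eps,\qquad
\|\nabla\tilde y\|_{L^2(\R^N\setminus E_\eps)}\le C\|\nabla y\|_{L^2(\R^N\setminus E_\eps)} .
\end{equation}
Indeed, $\dive y$ has zero integral over each half-space, hence over each of the domains $G^\pm:=\{|x'|<K,\ \eps h(x')<\pm x_N<K\}$. For small $\eps$, $G^\pm$ is star-shaped with respect to the ball of center $\pm\frac K2e_N$ and radius $K/4$. Bogovskii's theorem on $G^\pm$ removes the divergence, with a constant independent of $\eps$.

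\step{Step 3: Two energy bounds.}
First take $y:={\rm sign}(x_N)\min\{|x_N|,\eps h(x')\}\chi(x_N)e_j$. It equals $Sx$ on $E_\eps$, and $|\nabla y|\le C\eps$ outside $E_\eps$. By Remark \ref{rem.ae}, $\tilde y\in\V_{E_\eps}(S)$. As $\nabla w=\nabla\tilde y=S$ on $E_\eps$, the minimality of $w$ and \eqref{eq.ext} give
\begin{equation}\label{eq.e1}
\|\nabla w\|_{L^2(\R^N\setminus E_\eps)}\le C\eps .
\end{equation}
Next take $y:=\chi\big(x_N/(\eps Ld)\big)u$ where $d>0$, and $y:=0$ elsewhere. This field is continuous, and locally Lipschitz away from the edge of $\Gamma$, a set of codimension two. It is supported in $\{|x_N|\le2\eps Ld\}$, where $|\nabla y|\le C\eps d^{-1/2}$ by \eqref{eq.u}. So $y\in H^1$ and $\int|\nabla y|^2dx\le C\eps^3$. Step 2 provides $\tilde u\in\V$ with
\begin{equation}\label{eq.e2}
\tilde u=u\ \text{ on }E_\eps,\qquad\|\nabla\tilde u\|_{L^2(\R^N\setminus E_\eps)}\le C\eps^{3/2}.
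\end{equation}
From \eqref{eq.e1}, \eqref{eq.e2} and then \eqref{eq.taylor},
\begin{align*}
(w,\tilde u)&=\int_{E_\eps}\partial_Nu_j\,dx+O(\eps^{5/2})
=2\eps\int_\Gamma h\,(\partial_j\ph)(x',\eps h)\,dx'+O(\eps^{5/2})\\
&=2\eps^2\int_\Gamma h^2\partial_jp\,dx'+O(\eps^{5/2}).
\end{align*}
Since $h^2p=O(d^{3/2})$, integration by parts turns this into the right-hand side of \eqref{eq.thin}.

\step{Step 4: Conclusion.}
We have $\nabla U\in L^2(\R^N)$, and $U$ is continuous on $\R^N$ and harmonic in both half-spaces. Interior estimates give $\int x_N^2|\nabla^2U|^2dx\le C\int|\nabla U|^2dx$, and show that $x_N\nabla U\to0$ locally uniformly as $x_N\to0$. Hence $v\in\V$. Moreover $\nabla v-(\nabla v)^T=2(\nabla U\otimes e_N-e_N\otimes\nabla U)$, so \eqref{eq.planch} yields
$$
(w,v)=2\int_{\R^N}\partial_Nw\cdot\nabla U\,dx-2\int_{\R^N}\nabla w_N\cdot\nabla U\,dx .
$$
The first integral is zero because $\partial_Nw$ is a divergence free field in $L^2$. Now $v+\tilde u=Rx$ on $E_\eps$. By Remark \ref{rem.ae} and \eqref{eq.Q}, $Q_{E_\eps}(S,R)=(w,v)+(w,\tilde u)$, and \eqref{eq.thin} follows.

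Finally, let $\ph$ be neutral. Since $(Sx)_N=0$, $\nabla w_N$ is an $L^2$ limit of gradients $\nabla\theta$ of functions $\theta$ that vanish near $\Gamma$. For such a function,
$$
\int_{|x|<r}\nabla\theta\cdot\nabla U\,dx=\int_{|x|=r}\theta\,\partial_rU\,d\mathcal H^{N-1}.
$$
The mean of $|\theta|$ over $\{|x|=r\}$ is $O(\sqrt{\log r})$ and $\partial_rU=O(r^{-N})$, so this tends to $0$ as $r\to\infty$.
\end{proof}

\section{Convex obstacles in three dimensions}\label{sec.3d}

Let $N=3$, and let $a(t)$, $n(t)$ be the flow and gradient directions of a fixed shear, written in axes attached to the obstacle. They solve
\begin{equation}\label{eq.ode}
\dot a=-\Omega_E(a\otimes n)\,a,\qquad\dot n=-\Omega_E(a\otimes n)\,n
\end{equation}
on the three-dimensional manifold of orthonormal pairs. At an equilibrium $\Omega_E(a\otimes n)=0$, so the obstacle only translates. We call an equilibrium a {\it stable alignment} if the three eigenvalues of the linearization have negative real part. Its {\it drift} is $n\cdot b_E(a\otimes n)$, the velocity of the obstacle along the gradient direction. Let $D:=\{|x'|\le1,\ x_3=0\}$.

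\begin{theorem}[\bf Convex bodies that do not tumble]\label{thm.3d}
Every Hausdorff neighborhood of $D$ contains a non-empty open set of convex bodies of $\R^3$, each of which has a stable alignment with non-zero drift. This set contains convex polyhedra, and $C^\infty$ bodies with everywhere positive Gauss curvature.
\end{theorem}

For an open set of initial orientations, the orientation of such a body converges exponentially fast, and its displacement across the streamlines grows linearly in time.

\subsection{A criterion for stable alignment}
Let the obstacle $E$ be symmetric with respect to the planes $\{x_2=0\}$ and $\{x_3=0\}$. For $i\ne j$ set
$$
R_{ij}:=e_i\otimes e_j-e_j\otimes e_i,\qquad
\lambda_{ij}=\lambda_{ij}(E):=\frac{Q_E(e_i\otimes e_j,R_{ij})}{Q_E(R_{ij},R_{ij})},
$$
so that $\lambda_{ij}+\lambda_{ji}=1$. The form $Q_E$ is invariant under conjugation by the two reflections. These act with four different pairs of signs on the diagonal matrices and on the three planes spanned by $e_i\otimes e_j$ and $e_j\otimes e_i$. The four subspaces are therefore $Q_E$-orthogonal, and we recover the classical formula (see \cite{Br,TL})
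\begin{equation}\label{eq.Om}
\Omega_E(A)_{ij}=\lambda_{ij}A_{ij}-\lambda_{ji}A_{ji}.
\end{equation}

\begin{lemma}\label{lem.stab}
Assume that $\lambda_{13}<0<\lambda_{23}<\lambda_{21}<1$. Define $\theta_*\in(0,\pi/2)$ by $\tan^2\theta_*=-\lambda_{13}/\lambda_{31}$. Then
\begin{equation}\label{eq.circle}
a=(\cos\theta,0,-\sin\theta),\qquad n=(\sin\theta,0,\cos\theta)
\end{equation}
is a stable alignment for $\theta=\theta_*$. Its drift is
\begin{equation}\label{eq.drift}
\cos^3\theta_*\,\big(e_3\cdot\beta_E(e_1\otimes e_3)+\delta_E\tan^2\theta_*\big),
\end{equation}
where $\delta_E:=e_1\cdot\beta_E(e_1\otimes e_1-e_3\otimes e_3)-e_3\cdot\beta_E(e_3\otimes e_1)$.
\end{lemma}

\begin{proof}
By \eqref{eq.Om}, the circle \eqref{eq.circle} is invariant under \eqref{eq.ode}, and on it
$$
\dot\theta=-\lambda_{13}\cos^2\theta-\lambda_{31}\sin^2\theta .
$$
So $\theta_*$ is an equilibrium, with eigenvalue $-(\lambda_{31}-\lambda_{13})\sin2\theta_*<0$. The coordinates $(a_2,n_2)$ are transverse to the circle. Their linearized equations are
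$$
\dot a_2=-\kappa\,a_2+\kappa_1n_2,\qquad\dot n_2=-\kappa_2\,a_2-\kappa\,n_2,
$$
where $\kappa=(\lambda_{21}-\lambda_{23})\sin\theta_*\cos\theta_*$ and
$$
\kappa_1=\lambda_{12}\cos^2\theta_*+\lambda_{32}\sin^2\theta_*,\qquad
\kappa_2=\lambda_{21}\sin^2\theta_*+\lambda_{23}\cos^2\theta_* .
$$
These three numbers are positive, so the other two eigenvalues $-\kappa\pm i\sqrt{\kappa_1\kappa_2}$ have negative real part.

At the equilibrium, $b_E(a\otimes n)=\beta_E(a\otimes n)$, and
$$
a\otimes n=\cos^2\theta_*\,e_1\otimes e_3+\sin\theta_*\cos\theta_*\,(e_1\otimes e_1-e_3\otimes e_3)-\sin^2\theta_*\,e_3\otimes e_1 .
$$
By the symmetry in $x_3$, $\beta_E$ maps the first and third matrices to multiples of $e_3$, and the second to a vector orthogonal to $e_3$. This gives \eqref{eq.drift}.
\end{proof}

\subsection{An egg-shaped plate}
For $0<\tau\le\frac14$, let $\Gamma=\Gamma_\tau\subset\R^2$ be the convex hull of $D$ and of the disk of radius $\frac12$ centered at $(\frac12+\tau,0)$. It has a $C^1$ boundary, it is a union of closed disks of radius $\frac12$, and it lies in $\{|x'|\le\frac54,\ |x_2|\le1\}$. If $y\in\R^2$ is a unit vector with $y_1\le\frac14$, then $|(\frac12+\tau)e_1+y|\le\frac32$. For such $y$ it follows that
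\begin{equation}\label{eq.geom}
\Gamma\subset\{|x'+y|\le2\},\qquad y\in\partial\Gamma,\qquad d(ry)=1-r\quad(0\le r\le1).
\end{equation}
In particular $\Gamma\setminus D\subset\{x_1>0\}$.

For an affine function $\ell$, let $H[\ell]$ minimize the Dirichlet integral among functions in $L^6(\R^3)$ with trace $\ell$ on $\Gamma$. It is harmonic outside $\Gamma$, even in $x_3$, continuous by Wiener's criterion, and it tends to $0$ at infinity. Choose $c\in\R$ so that $H[x_1]-cH[1]=O(|x|^{-2})$. Since $|H[x_1]|\le\frac54H[1]$, we have $|c|\le\frac54$. Define
$$
\ph_0:=1-H[1],\qquad\ph_1:=x_1-H[x_1]-c\,\ph_0,\qquad\ph_2:=x_2-H[x_2].
$$
For the disk $D$ the first two potentials are classical \cite[\S4]{LL}. They are
$$
\ph_0^D=\frac2\pi\arctan s,\qquad
\ph_1^D=\frac2\pi x_1\Big(\arctan s+\frac s{1+s^2}\Big)=x_1+O(|x|^{-2}),
$$
where $s\ge0$ and $2s^2=|x|^2-1+\sqrt{(|x|^2-1)^2+4x_3^2}$. Their densities are
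\begin{equation}\label{eq.disk}
p_0^D=\frac2\pi\,(1-|x'|^2)^{-1/2},\qquad p_1^D=\frac4\pi\,x_1(1-|x'|^2)^{-1/2}.
\end{equation}

\begin{lemma}\label{lem.egg}
The functions $\ph_0,\ph_1,\ph_2$ are plate potentials with slopes $0,e_1,e_2$, and the last two are neutral. Their densities $p_0,p_1,p_2$ have the following properties.
\begin{itemize}
\item[(i)] $|p_1|\le Mp_0$, with $M$ independent of $\tau$.
\item[(ii)] $x_2\,p_2>0$ whenever $x_2\neq0$.
\item[(iii)] We have $c>0$. If $x'=ry$ with $0<r<1$, $|y|=1$ and $0<y_1<c/8$, then
$$
p_0(x')\ge\frac1\pi\,d(x')^{-1/2},\qquad p_1(x')\le-\frac c2\,p_0(x').
$$
\end{itemize}
\end{lemma}

\begin{proof}
By the maximum principle, $\ph_0$ decreases when the plate is enlarged. The function $s^2$ is locally Lipschitz and vanishes on $D$. Comparison with the disks of radius $\frac12$ contained in $\Gamma$ therefore gives $0\le\ph_0\le C\dist(\cdot,\Gamma)^{1/2}$. On the sphere $\{|x|=2\}$ we have $\ph_0\ge\frac38$ and $|\ph_1|,|\ph_2|\le5$. By the maximum principle, $|\ph_1|,|\ph_2|\le M\ph_0$ inside that sphere, with $M=14$. This proves (i) and the first condition in \eqref{eq.plate}. The behavior at infinity follows from the choice of $c$ and from the oddness of $H[x_2]$ in $x_2$.

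The function $\ph_2$ vanishes on the boundary of $\{x_2>0\}\setminus\Gamma$, and $\ph_2-x_2\to0$ at infinity. So it is positive in that set, and (ii) follows from Hopf's lemma and oddness.

To prove (iii), consider $Z:=\ph_1^D-x_1+H[x_1]$. It is harmonic outside $\Gamma$ and tends to $0$ at infinity. On $\Gamma$ it equals $\ph_1^D$, which is zero on $D$ and positive on $\Gamma\setminus D$. Hence $Z>0$ outside $\Gamma$, and $|x|Z$ has a positive lower bound at infinity. As $Z=cH[1]+O(|x|^{-2})$, we conclude that $c>0$. Moreover $\ph_1=\ph_1^D-c\ph_0-Z\le\ph_1^D-c\ph_0$, with equality on $D$. Thus
$$
p_1\le p_1^D-c\,p_0\qquad\text{in the interior of }D .
$$
Let $x'=ry$ be as in (iii), so that $y_1<\frac14$ and $d=1-r$. Comparison with the disk of radius $2$ in \eqref{eq.geom}, together with \eqref{eq.disk} and scaling, gives
$$
p_0(x')\ge\frac2\pi\big(4-(2-d)^2\big)^{-1/2}\ge\frac1\pi\,d^{-1/2}.
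$$
Finally $p_1^D(x')\le\frac4\pi y_1d^{-1/2}\le4y_1p_0(x')\le\frac c2p_0(x')$, which completes the proof.
\end{proof}

By (iii), there are arcs of the rim whose outer normal has a positive first component and near which $p_1$ is negative. We now make the obstacle blunt along such arcs, while keeping it convex. For a profile $h$ set
$$
I_0:=-\int_\Gamma p_0\,\partial_1(h^2)\,dx',\quad
I_1:=-\int_\Gamma p_1\,\partial_1(h^2)\,dx',\quad
I_2:=-\int_\Gamma p_2\,\partial_2(h^2)\,dx' .
$$

\begin{lemma}\label{lem.profile}
There is a profile $h$ on $\Gamma$, even in $x_2$, such that
$$
I_0>0,\qquad-2MI_0\le I_1<0,\qquad I_2>0 .
$$
\end{lemma}

\begin{proof}
Let $\Sigma:=\{ry:\ 0<r\le1,\ |y|=1,\ c/16<y_1<c/8\}$, a union of two sectors, and let $\nu$ be the outer unit normal to $\partial\Gamma$. For $x'\in\Gamma$ and $t>1$ define
$$
h_\infty(x'):=\min_{y\in\partial\Gamma\setminus\Sigma}(y-x')\cdot\nu(y),\qquad h:=\min\{h_\infty,td\},
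$$
and extend $h$ by zero. The functions $d$ and $h_\infty$ are concave on $\Gamma$, $1$-Lipschitz and even in $x_2$, and $d\le h_\infty$. So $h$ is a profile. Concavity and evenness give $x_2\partial_2(h^2)\le0$, hence $I_2>0$ by Lemma \ref{lem.egg}(ii).

Let $\Sigma_t:=\{x'\in\Gamma:\ td<h_\infty\}$. Since $d\le1$, every point of $\Gamma\setminus\Sigma$ has a nearest boundary point outside $\Sigma$, and at such a point $h_\infty=d$. Thus $\Sigma_t\subset\Sigma$. By \eqref{eq.geom}, at $x'=ry\in\Sigma_t$ we have $-\partial_1(h^2)=2t^2d\,y_1\ge0$. Almost everywhere outside $\Sigma_t$ we have $|\partial_1(h^2)|\le2\max h_\infty$. Set
$$
X_t:=\int_{\Sigma_t}2t^2d\,y_1\,p_0\,dx' .
$$
Since $p_0$ and $p_1$ are integrable, Lemma \ref{lem.egg}(i),(iii) gives
\begin{equation}\label{eq.X}
|I_0-X_t|\le C,\qquad-MX_t-C\le I_1\le-\frac c2X_t+C,
\end{equation}
with $C$ independent of $t$.

The function $h_\infty$ is positive on the open circular arcs $\Sigma\cap\partial\Gamma$, because no segment of $\partial\Gamma$ meets them. Hence there are a closed subarc of positive length and $r_0\in(0,\frac12)$, both independent of $t$, such that $\Sigma_t$ contains all points $ry$ with $y$ in that subarc and $0<1-r<r_0/t$. From $p_0\ge d^{-1/2}/\pi$ we get $X_t\ge c'\,t^{1/2}$ for some $c'>0$. The lemma follows from \eqref{eq.X} for large $t$.
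\end{proof}

\subsection{Alignment and migration}

\begin{proof}[Proof of Theorem \ref{thm.3d}]
We choose first $\tau$, then $h$, then $\eps$.

\step{Step 1: The plate.}
The symmetries of the disk give $\lambda_{21}(D)=\frac12$ and $\beta_D=0$. Set $q_j:=Q_\Gamma(R_{j3},R_{j3})>0$ for $j=1,2$, and $\mathcal C:=\int_{\R^3}|\nabla H[1]|^2dx$. Comparison with the ball of radius $\frac54$ gives $\mathcal C\le5\pi$. By Lemma \ref{lem.cont}, as $\tau\to0$ we have $\lambda_{21}(\Gamma)\to\frac12$, $\delta_\Gamma\to0$ and $q_1\to Q_D(R_{13},R_{13})>0$. We can thus fix $\tau$, as small as we like, such that
\begin{equation}\label{eq.tau}
\tfrac14<\lambda_{21}(\Gamma)<\tfrac34,\qquad4M\,\mathcal C\,|\delta_\Gamma|<q_1 .
\end{equation}
Let $h$ be given by Lemma \ref{lem.profile}. The sets $E_\eps$ are convex bodies with the two planes of symmetry, and they decrease to $\Gamma$ as $\eps\to0$.

\step{Step 2: Alignment.}
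Apply Proposition \ref{prop.thin} to the neutral potentials $\ph_j$, $j=1,2$. Together with Lemma \ref{lem.cont}, it gives
$$
\lambda_{j3}(E_\eps)=\frac{2I_j}{q_j}\,\eps^2+o(\eps^2),\qquad\lambda_{21}(E_\eps)\to\lambda_{21}(\Gamma).
$$
Since $I_1<0<I_2$, Lemma \ref{lem.stab} applies for small $\eps$. So $E_\eps$ has a stable alignment, with $\tan^2\theta_*=2|I_1|\eps^2/q_1+o(\eps^2)$.

\step{Step 3: Drift.}
Let $w:=w_{E_\eps}(e_1\otimes e_3)\in L^6$ and $\beta:=e_3\cdot\beta_{E_\eps}(e_1\otimes e_3)$. The function $w_3+\beta H[1]$ has zero trace on $\Gamma$. The minimality of $H[1]$ then gives $\int\nabla w_3\cdot\nabla H[1]\,dx=-\beta\,\mathcal C$. Apply \eqref{eq.thin} to $\ph_0$ with $j=1$. Here $R=0$ and $U=H[1]-1$, so
$$
-2\beta\,\mathcal C=2I_0\,\eps^2+O(\eps^{5/2}).
$$
By \eqref{eq.drift} and Lemma \ref{lem.cont}, the drift equals
$$
\Big(-\frac{I_0}{\mathcal C}+\frac{2|I_1|\,\delta_\Gamma}{q_1}\Big)\eps^2+o(\eps^2).
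$$
As $|I_1|\le2MI_0$, \eqref{eq.tau} shows that it is negative for small $\eps$.

\step{Step 4: Conclusion.}
For $\tau$ and $\eps$ small, $E_\eps$ lies in the interior of the given neighborhood of $D$. By Lemma \ref{lem.cont}, the coefficients of the polynomial system \eqref{eq.ode} and the linear map $b_E$ depend continuously on the convex body $E$. By the implicit function theorem and the continuity of eigenvalues, every convex body close to $E_\eps$ has a stable alignment with negative drift. Polyhedra, and smooth bodies of positive Gauss curvature, are both dense among convex bodies \cite{Sc}.
\end{proof}

\section{Two planar examples}\label{sec.ex}

Our first example shows how precise Theorem \ref{thm.2d} is. For an ellipse, $f(\zeta)=\zeta+\rho/\zeta$ with $0\le\rho<1$, and the aspect ratio is $r=(1+\rho)/(1-\rho)$. Here $k=1-\rho/(\zeta\eta)$, so \eqref{eq.gT} gives $\gamma=\rho$ and $T=1+\rho^2$. We recover Jeffery's value
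$$
B_E=\frac{2\rho}{1+\rho^2}=\frac{r^2-1}{r^2+1}.
$$
Thus \eqref{eq.rho} is an equality for every ellipse. The period is $2\pi(r+1/r)$, while \eqref{eq.main} bounds it by $32\pi r$. The bound $8\pi^2(\diam E)^2/|E|$ on the period is therefore optimal up to its numerical constant.

Our second example shows that the theorem fails for two rigidly linked convex pieces.

\begin{theorem}[\bf Two components suffice]\label{thm.two}
There is an obstacle $E\subset\R^2$, symmetric with respect to both axes and made of two disjoint smooth convex bodies, such that $B_E>1$. In particular $\omega_E(0)>0$, $\omega_E(\pi/2)<-1$, and $\omega_E$ vanishes at some intermediate angle.
\end{theorem}

\begin{proof}
Let $\Gamma:=[-2,-1]\cup[1,2]$ and
$$
\ph(z):=\re\int_2^z\frac{\zeta^2-\kappa}{\sqrt{(\zeta^2-1)(\zeta^2-4)}}\,d\zeta ,
$$
where the square root is holomorphic outside $\Gamma$ and behaves like $\zeta^2$ at infinity. We choose $\kappa\in(0,1)$ so that the integral over $(-1,1)$ vanishes. The integrand is purely imaginary on both sides of $\Gamma$. Hence $\ph$ is single valued and vanishes on $\Gamma$. It is a neutral plate potential with slope $e_1$. Its density is odd, and
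$$
p(x)=\frac{x^2-\kappa}{\sqrt{(x^2-1)(4-x^2)}}\ge c\,(x-1)^{-1/2}\qquad\text{on }(1,2),
$$
for some $c>0$. Take the profile $h(x):=\min\{2-|x|,\ t(|x|-1)\}$ on $\Gamma$. Then
$$
\int_\Gamma p\,(h^2)'\,dx\ge4c\,t^2\int_0^{1/(t+1)}r^{1/2}\,dr-4\int_1^2p\,dx,
$$
which is positive for large $t$. Fix such a $t$. In Proposition \ref{prop.thin} we have $S=A_0$ and $R=-J$, so $Q_{E_\eps}(A_0,J)>0$ for small $\eps$. That is, $\omega_{E_\eps}(0)>0$. By Lemma \ref{lem.cont}, this persists when the two components are enlarged slightly and symmetrically to smooth convex bodies. For the resulting obstacle $B_E$ is real by symmetry, and \eqref{eq.B} gives the conclusions.
\end{proof}

Theorems \ref{thm.2d} and \ref{thm.two} leave open the case of connected, non-convex planar obstacles. In line with \cite{FGW}, we expect that $|B_E|\le1$ for all of them. By Remark \ref{rem.sign}, a smooth counterexample would need a wall vorticity that changes sign.

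\end{document}
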